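\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\PFH}{\mathrm{PFH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ord}{\mathrm{ord}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
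\newtheorem{example}[theorem]{Example}

\title{Newton-Okounkov bodies for longer nested Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the trailing terms of the sections of all tautological line bundles on $\Hilb^{n,n+1,n+2}(\C^2)$, on the normalizations of the other nested Hilbert schemes with two extra points, and on parabolic flag Hilbert schemes of any length. This gives their Hilbert series and shows that their Newton-Okounkov bodies are explicit rational polyhedra. With three or more extra points, we show that the trailing terms can no longer be described by homogeneous linear conditions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns line bundles on Hilbert schemes of flags of finite subschemes of the plane, and bases for their sections.

Haiman \cite{H} described the sections of $\CO(m)$ on $\Hilb^n(\C^2)$ as symmetric or antisymmetric polynomials vanishing to order $m$ on the diagonals. Cavey \cite{C} found their trailing terms and the resulting Newton-Okounkov bodies. Cavey, Gorsky, Oblomkov and Turner \cite{CGOT1} did the same for the bundles $\CO(m,k)$, $m,k\ge0$, on $\Hilb^{n,n+1}(\C^2)$, and in \cite{CGOT2} for the birational models of $\Hilb^n(\mathrm{Bl}_0\C^2)$. These works involve at most one distinguished point. We treat two freely moving points, or any number of points on a line.

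Let $\bn=(n_1<n_2<\cdots)$ be a finite sequence with last entry $N$. The scheme $\Hilb^{\bn}(\C^2)$ parametrizes flags $Z_1\subset Z_2\subset\cdots$ of subschemes of lengths $n_i$. Let $X^{\bn}$ be the normalization of the closure of the locus of reduced flags. For $\bn=(n,n+1,n+2)$ this is $\Hilb^{\bn}(\C^2)$ itself, which is irreducible with klt singularities \cite{RT}. See \cite{RT,RS} for further normal cases. If $\CT_i$ is the tautological bundle of $Z_i$, put
\[
\CO(\bm)=\bigotimes_i(\det\CT_i)^{m_i},\qquad d_i=m_i+m_{i+1}+\cdots\qquad(m_i\in\Z).
\]
Divide the labels of $N$ points $(x_j,y_j)$ into blocks $\{n_{i-1}+1,\dots,n_i\}$, where $n_0=0$, and set $d(j)=d_i$ for $j$ in the $i$th block. Write $\fp_{lj}=(x_l-x_j,y_l-y_j)$. Nonpositive powers of an ideal are the unit ideal. Our first result covers, in particular, all pairs $\bn=(n',N)$.

\begin{theorem}\label{thm:sections}
Suppose that all $n_i$ lie in $\{n',n'+1,N-1,N\}$ for some $n'$. Then for every $\bm$, the space $H^0(X^{\bn},\CO(\bm))$ consists of the polynomials in $\bigcap_{l<j}\fp_{lj}^{d(j)}$ on which, for each $i$, the permutations of the $i$th block act by $\sgn^{d_i}$.
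\end{theorem}

Now suppose that there is one block of $n$ points $z_j=(x_j,y_j)$ and two extra points $P=(x',y')$ and $Q=(x'',y'')$. Let $m,k_1,k_0,h$ be the orders of vanishing imposed on $z_l=z_j$, $z_j=P$, $z_j=Q$ and $P=Q$. There are five such types:
\[
\begin{array}{c|cccc}
\bn&m&k_1&k_0&h\\ \hline
(n,n+1,n+2)&d_1&d_2&d_3&d_3\\
(1,n+1,n+2)&d_2&d_2&d_3&d_3\\
(1,2,n+2)&d_3&d_3&d_3&d_2\\
(n,n+2)&d_1&d_2&d_2&d_2\\
(2,n+2)&d_2&d_2&d_2&d_1
\end{array}
\]
The space of sections is unchanged if a negative $k_i$ is replaced by $0$, or a negative $m$ by its remainder modulo $2$. We make these replacements. Put
\[
\bar x=\tfrac12(x'+x''),\qquad \bar y=\tfrac12(y'+y''),\qquad s=x''-x',\qquad u=y'-y'',
\]
and list the variables as $\bar x,\bar y,s,u,x_1,\dots,x_n,y_1,\dots,y_n$. The \emph{trailing term} of a polynomial is its term with lexicographically smallest exponent vector. We write $c_+=\max\{c,0\}$ and
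\[
e_{lj}=(m-a_j+a_l)_+\qquad(l<j).
\]
The main result is the following.

\begin{theorem}\label{thm:main}
For each of the five types, every $n\ge1$ and every $\bm$, the monomial $\bar x^a\bar y^bs^\alpha u^\beta\prod_jx_j^{a_j}y_j^{b_j}$ is the trailing term of a section of $\CO(\bm)$ on $X^{\bn}$ if and only if:
\begin{enumerate}
\item $a,b,\alpha,\beta\ge0$ and $\alpha+\beta\ge h$, and for the last two types $\alpha+\beta\equiv h\pmod 2$;
\item $0\le a_1\le\dots\le a_n$;
\item $b_{j+1}\ge b_j+m$ whenever $a_j=a_{j+1}$;
\item $b_j\ge(k_0-a_j)_++(k_1-a_j)_++\sum_{l<j}e_{lj}$ for all $j$;
\item for every subset $I\subseteq\{1,\dots,n\}$,
\[
\beta+\sum_{j\in I}(a_j+b_j)\ \ge\ |I|(k_0+k_1)+\sum_{l<j,\ l\notin I,\ j\in I}e_{lj}.
\]
\end{enumerate}
For the first three types, the same holds with $x',y',x'',y''$ in place of $\bar x,\bar y,s,u$.
\end{theorem}

For bundles pulled back from $\Hilb^{n,n+1}(\C^2)$ we have $k_0=h=0$. Then (5) follows from (1) and (4), and we recover the trailing term theorem of \cite{CGOT1}. In general, the inequalities (5) couple the extra points to every subset of the remaining ones.

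Next, consider the parabolic flag Hilbert scheme $\PFH_{n+r,n}$ of Carlsson, Gorsky and Mellit \cite{CGM}. It parametrizes flags of ideals $I_0\supset\dots\supset I_r$ of colengths $n,\dots,n+r$ with $xI_0\subset I_r$, and it is smooth of dimension $2n+r$. The added points have the form $(0,u_i)$. For $\bm=(m_0,\dots,m_r)$ put $m=d_0$ and $k_i=d_i$, with the same replacements as above.

\begin{theorem}\label{thm:pfh}
For all $n,r\ge1$ and all $\bm$, the sections of $\CO(\bm)$ on $\PFH_{n+r,n}$ are identified with the $\sgn^m$-component of
\[
\bigcap_{l<j}\fp_{lj}^m\cap\bigcap_{i,j}(x_j,y_j-u_i)^{k_i}\ \subseteq\ \C[u_1,\dots,u_r,x_1,\dots,x_n,y_1,\dots,y_n].
\]
Their trailing terms are the monomials $\prod_iu_i^{\beta_i}\prod_jx_j^{a_j}y_j^{b_j}$ satisfying \textup{(2)}, \textup{(3)} and
\begin{equation}\label{eq:pfh}
\beta_i\ge0,\qquad b_j\ge\sum_{i=1}^r(k_i-a_j)_++\sum_{l<j}e_{lj}.
\end{equation}
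\end{theorem}

These theorems give Hilbert series (Corollary \ref{cor:series}) and Newton-Okounkov bodies.

\begin{theorem}\label{thm:NO}
Replace a negative $m$ by $0$. For the five types above, the Newton-Okounkov body of $\CO(\bm)$ is the rational polyhedron in $\R^{2n+4}$ defined by the inequalities in \textup{(1)}, \textup{(2)}, \textup{(4)} and \textup{(5)}. For $\PFH_{n+r,n}$ it is the rational polyhedron in $\R^{2n+r}$ defined by \textup{(2)} and \eqref{eq:pfh}.
\end{theorem}

One would like a similar description for any number of free extra points. The last result shows that two is the limit. Here we use the lexicographic order with the coordinates of the extra points listed first, one point at a time.

\begin{theorem}\label{thm:sharp}
Let $\bn=(n,n+1,\dots,n+r)$ with $n\ge3$ and $r\ge1$. The following property holds if and only if $r\le2$: whenever all $d_i\ge0$, an integer vector $v$ is a trailing exponent for $\CO(\bm)$ as soon as some positive multiple $dv$ is one for $\CO(d\bm)$.
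\end{theorem}

We do not determine the Newton-Okounkov bodies for three or more free extra points. The counterexample in Theorem \ref{thm:sharp} has $m_1<0$, and it does not rule out polyhedral bodies.

The proof of Theorem \ref{thm:main} starts by translating the plane so that $P$ and $Q$ lie on different coordinate axes. Conditions (2)--(4) are then obtained by the method of \cite[Proposition 3.5]{C}. For the converse we use products of determinants, splitting the exponents by rounding as in \cite{C,CGOT2}. The new feature is that the entries are Laurent polynomials, and each product is only required to avoid certain poles. Linear programming duality produces such products, and a Frobenius splitting combines them into one section. The splitting is the toric one, which underlies the splitting of Hilbert schemes in \cite{KT}. Bases adapted to several valuations at once are constructed for Calabi--Yau pairs in \cite{BL}; the elementary statement needed here is proved directly.

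\section{Birational relation}

\subsection{Nested Hilbert schemes}
Let $X^\circ\subseteq X^{\bn}$ be the open set where the largest subscheme has at least $N-1$ support points.

\begin{lemma}\label{lem:codim}
Under the hypothesis of Theorem \ref{thm:sections}, the complement of $X^\circ$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Stratify by the local lengths of the flag at its support points. Consider a point of local length $N'\ge3$. The local lengths there lie in $\{c,c+1,N'-1,N'\}$ for some $c$ with $0\le c\le N'-3$, and the local flag can be refined to contain all four lengths. Pairs of lengths $(c,c+1)$ supported at a fixed point form a variety of dimension $c$ \cite{Ch}. So the local flags form a family of dimension at most $c+N'-1\le2N'-4$. Allowing the point to move, it contributes at least $2$ to the codimension. A point of length $2$ contributes $1$, and the lemma follows.
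\end{proof}

Define $X^\circ\subseteq\PFH_{n+r,n}$ in the same way, with $N=n+r$.

\begin{lemma}\label{lem:codimpfh}
The complement of $X^\circ$ in $\PFH_{n+r,n}$ has codimension at least $2$.
\end{lemma}

\begin{proof}
We first show that the flags supported at the origin form a set of dimension at most $n$. As in \cite{CGM}, put $x=\xi^{r+1}$ and send a flag to the ideal $\bigoplus_{i=0}^r\xi^iI_{r-i}\subset\C[\xi,y]$. This identifies $\PFH_{n+r,n}$ with an open and closed part of the fixed locus of $\mu_{r+1}$, acting on $\xi$, in a Hilbert scheme of the plane.

At a monomial ideal, each box contributes the tangent weights $(A+1,-L)$ and $(-A,L+1)$ to the Hilbert scheme, where $A$ is its arm in the $\xi$-direction and $L$ its leg \cite{ES}. Let $\C^*$ act on $(\xi,y)$ with weights $(1,K)$, $K\gg0$. Only weights of the first kind can be negative, and they are $\mu_{r+1}$-invariant exactly when $r+1$ divides $A+1$. Row by row, such boxes are as numerous as the boxes whose $\xi$-exponent is $r$ modulo $r+1$. Their number is therefore the colength $n$ of $I_0$. The flags supported at the origin form a projective invariant set, so they lie in the repelling Bia\l ynicki-Birula cells. These have dimension at most $n$.

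Now suppose that a support point carries length $n'$ of $I_0$ and $r'$ added points. If $r'\ge1$, it lies on the line $x=0$ and contributes at most $n'+1$ to the dimension of the stratum, instead of $2n'+r'$. If $r'=0$, it contributes $n'+1$ instead of $2n'$. In both cases it adds at least $n'+r'-1$ to the codimension.
\end{proof}

\subsection{A model in codimension one}
Let $U\subseteq(\C^2)^N$ be the set of tuples with at least $N-1$ distinct entries. Let $\widetilde U$ be its blowup along the diagonals, which are smooth and disjoint in $U$, and let $E_{lj}$ be the exceptional divisors. Let $G$ be the group of permutations preserving each block.

\begin{proposition}\label{prop:model}
For any $\bn$ we have $X^\circ=\widetilde U/G$. The pullback of $\CO(\bm)$ to $\widetilde U$ is $\CO(-\sum_{l<j}d(j)E_{lj})$, with its linearization twisted by $\sgn^{d_i}$ on the $i$th block.
\end{proposition}

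\begin{proof}
For each $i$, the first $n_i$ points define a flat family of subschemes over $\widetilde U$: a point of $E_{lj}$ records the tangent direction of the double point. The resulting map to flags with at least $N-1$ support points is proper and surjective, and its fibers are the $G$-orbits. As $\widetilde U/G$ is normal, it equals $X^\circ$.

Evaluation at the first $n_i$ points embeds the pullback of $\det\CT_i$ in $\CO_{\widetilde U}$, equivariantly up to the sign character of $S_{n_i}$. The image is generated by the determinants $\det(f_j(x_l,y_l))_{l,j\le n_i}$ with $f_j\in\C[x,y]$. On $U$ these generate $\fp_{lj}$ near the corresponding diagonal, for $l<j\le n_i$, and the unit ideal elsewhere. So the image is $\CO(-\sum_{l<j\le n_i}E_{lj})$. Now take tensor products.
\end{proof}

The same proof applies to $\PFH_{n+r,n}$, with tuples $(z_1,\dots,z_n,(0,u_1),\dots,(0,u_r))$ and $G=S_n$. The one difference is that $u_i=u_{i'}$ is already a divisor, along which the determinants generate $(u_i-u_{i'})$. We divide the embedding of each $\det\CT_i$ by the Vandermonde determinant of $u_1,\dots,u_i$, so that these divisors drop out.

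\section{Global Sections}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
By normality and Lemma \ref{lem:codim}, sections may be computed on $X^\circ$. By Proposition \ref{prop:model}, they are the rational functions of the stated symmetry type that are regular off the diagonals and have order at least $d(j)$ along $E_{lj}$. Such functions are polynomials, and the order along $E_{lj}$ is the $\fp_{lj}$-adic order.
\end{proof}

With Lemma \ref{lem:codimpfh}, this argument also proves the first assertion of Theorem \ref{thm:pfh}. All these identifications respect multiplication of sections.

One family of polynomial spaces covers both main theorems. Fix integers $m\ge0$, $\bk=(k_0,\dots,k_r)\in\Z_{\ge0}^{r+1}$ and $h_1,\dots,h_r\in\Z$. Over a field of characteristic different from $2$, let $R$ be the polynomial ring in $s,u_1,\dots,u_r,x_1,\dots,x_n,y_1,\dots,y_n$. Put
\[
\fq_{0j}=(x_j-s,y_j),\qquad \fq_{ij}=(x_j,y_j-u_i)\quad(1\le i\le r).
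\]
Thus there is one marked point $(s,0)$ on the $x$-axis, and there are $r$ marked points $(0,u_i)$ on the $y$-axis.

\begin{definition}
Let $M$ be the space of elements of
\[
\bigcap_{l<j}\fp_{lj}^m\ \cap\ \bigcap_{i=0}^r\bigcap_{j=1}^n\fq_{ij}^{k_i}\ \cap\ \bigcap_{i=1}^r(s,u_i)^{h_i}
\]
on which $S_n$ acts by $\sgn^m$.
\end{definition}

\section{Trailing Terms of Global Sections}

\subsection{Trailing terms analysis}
We use two lexicographic orders, given by listing the groups of variables as
\[
\text{(A)}\quad s,\ u,\ x,\ y\qquad\text{and}\qquad\text{(B)}\quad s,\ x,\ u,\ y,
\]
with increasing indices inside each group. Order (A) is the one we need, and order (B) is more convenient for proving inequalities. For a monomial $s^\alpha\prod u_i^{\beta_i}\prod x_j^{a_j}y_j^{b_j}$, set
\[
\gamma_j=b_j-\sum_{i=0}^r(k_i-a_j)_+-\sum_{l<j}e_{lj}.
\]
Also define
\[
c_0(a)=\min\{k_0,a\},\qquad c_i(a)=\min\{k_0,a\}+\min\{k_i,a\}-a\quad(i\ge1).
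\]

\begin{definition}
Let $\CP$ be the set of integer exponent vectors such that:
\begin{enumerate}
\item[(P1)] $\alpha\ge0$, $\beta_i\ge0$ and $\alpha+\beta_i\ge h_i$ for all $i$;
\item[(P2)] $0\le a_1\le\dots\le a_n$;
\item[(P3)] $\gamma_j\ge0$ for all $j$, and $\gamma_j\le\gamma_{j+1}$ whenever $a_j=a_{j+1}$;
\item[(P4)] for $1\le i\le r$ and all $I\subseteq\{1,\dots,n\}$,
\[
\beta_i\ge\sum_{j\in I}\bigl(c_i(a_j)-\gamma_j\bigr)-\sum_{l<j,\ l,j\in I}e_{lj}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:alg}
Over $\C$, the set of trailing exponents of $M$ is $\CP$, for both orders.
\end{theorem}

The proof is given in Section \ref{sec:frob}. We begin with the estimate responsible for (P4).

\begin{lemma}\label{lem:mult}
Fix $i\ge1$ and $I\subseteq\{1,\dots,n\}$. Over $\C$, suppose that $F\in\fq_{0j}^{k_0}\cap\fq_{ij}^{k_i}$ for all $j\in I$. Then every monomial of $F$ has degree at least $|I|(k_0+k_i)$ in the variables $s,u_i$ and $x_j,y_j$, $j\in I$.
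\end{lemma}

\begin{proof}
The ideals are generated by linear forms in these variables. So we may assume that $F$ is a nonzero form of degree $d$ in them alone. Restrict it to the line
\[
s=1,\qquad u_i=\tau,\qquad (x_j,y_j)=(1-w_j,\ \mu_jw_j),\qquad w_j=\frac{\tau-\lambda_j}{\mu_j-\lambda_j}.
\]
As the $\lambda_j,\mu_j$ vary, these lines cover a dense subset of the hyperplane $s=1$. Hence a general restriction is a nonzero polynomial in $\tau$ of degree at most $d$. It vanishes to order at least $k_0$ at each $\lambda_j$ and at least $k_i$ at each $\mu_j$.
\end{proof}

\begin{proposition}\label{prop:nec}
Over $\C$, the trailing exponent of a nonzero $f\in M$ for order \textup{(B)} lies in $\CP$.
\end{proposition}

\begin{proof}
Condition (P1) holds for every monomial of $f$. Write $f=s^\alpha F$ with $f_0=F|_{s=0}\ne0$. The powers of $\fp_{lj}$ and $\fq_{ij}$ are primary and $s$ lies in none of these primes, so $F$ still belongs to $\fp_{lj}^m$ and $\fq_{ij}^{k_i}$. Let $g(u,y)\prod x_j^{a_j}$ be the lexicographically lowest term of $f_0$ as a polynomial in the $x_j$. Symmetry gives (P2).

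Since $f_0$ lies in $(x_j,y_j)^{k_0}$ and in $\fq_{ij}^{k_i}$ for $i\ge1$, the polynomial $g$ is divisible by $y_j^{(k_0-a_j)_+}$ and by $(y_j-u_i)^{(k_i-a_j)_+}$.

Fix $l<j$. Take the part of $f_0$ that has exponent $a_{j'}$ in each $x_{j'}$, $j'\ne l,j$, and degree $a_l+a_j$ in $x_l,x_j$. It lies in $\fp_{lj}^m$. It is divisible by $x_l^{a_l}$ by minimality, and by $x_j^{a_l}$ by symmetry. Dividing by $(x_lx_j)^{a_l}$ leaves an element of $\fp_{lj}^m$ of degree $a_j-a_l$ in $x_l,x_j$. Such an element is divisible by $(y_j-y_l)^{e_{lj}}$, hence so is $g$. Therefore $g=\Pi g'$, where $g'$ is a polynomial and
\[
\Pi=\prod_{l<j}(y_j-y_l)^{e_{lj}}\prod_j\Bigl(y_j^{(k_0-a_j)_+}\prod_{i=1}^r(y_j-u_i)^{(k_i-a_j)_+}\Bigr).
\]
The trailing monomial of $g'$ is $\prod u_i^{\beta_i}\prod y_j^{\gamma_j}$, so $\gamma_j\ge0$. If $a_j=a_{j+1}$, exchanging $y_j$ and $y_{j+1}$ multiplies both $g$ and $\Pi$ by $(-1)^m$. It thus fixes $g'$, which proves (P3).

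Finally, consider orders of vanishing along the ideal $(u_i,y_j:j\in I)$. By Lemma \ref{lem:mult}, the order of $g$ is at least $\sum_{j\in I}(k_0+k_i-a_j)$. The order of $\Pi$ equals
\[
\sum_{l<j,\ l,j\in I}e_{lj}+\sum_{j\in I}\bigl((k_0-a_j)_++(k_i-a_j)_+\bigr).
\]
The order of $g'$ is at most $\beta_i+\sum_{j\in I}\gamma_j$. Comparing these gives (P4).
\end{proof}

\subsection{Laurent determinants}
We now work over $\F_p$ with $p$ odd, and fix $v=(\alpha,\beta_i,a_j,b_j)\in\CP$. Let $\widetilde R$ be the ring of Laurent polynomials in the variables of $R$. Each prime $\fp_{lj}$ or $\fq_{ij}$ defines an order of vanishing on the fraction field of $R$. Put
\[
\CA(m,\bk)=\bigl\{f\in\widetilde R:\ S_n\text{ acts on $f$ by }\sgn^m,\ \ \ord_{\fp_{lj}}f\ge m,\ \ \ord_{\fq_{ij}}f\ge k_i\bigr\}.
\]
Multiplication adds the parameters $(m,\bk)$. An element of $\CA(m,\bk)$ lies in $M$ exactly when all its monomials satisfy the following \emph{support inequalities}: every exponent is nonnegative, and for each $i$ the exponents of $s$ and $u_i$ add up to at least $h_i$.

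Call $f\in\CA(m,\bk)$ a \emph{candidate} if it is homogeneous and its trailing term for both orders has exponent $v$ and coefficient $1$.

\begin{proposition}\label{prop:cand}
For each support inequality, there is a candidate whose monomials all satisfy it.
\end{proposition}

The building blocks are functions of a single point. For $a\ge0$ and any $\gamma\in\Z$, put $\sigma_i=(c_i(a)-\gamma)_+$ for $0\le i\le r$. Note that $\sigma_i\le\sigma_0$. Define
\[
\vartheta_{a,\gamma}(x,y)=x^{a-\sigma_0}y^{\gamma+(k_0-a)_+}\prod_{i=1}^r(y-u_i)^{(k_i-a)_+}\prod_{\omega=1}^{\sigma_0}\Bigl(x-s\prod_{i\ge1:\ \sigma_i\ge\omega}\Bigl(1-\frac y{u_i}\Bigr)\Bigr).
\]

\begin{lemma}\label{lem:theta}
The Laurent polynomial $\vartheta_{a,\gamma}$ is homogeneous, and:
\begin{enumerate}
\item[(a)] it has order at least $k_0$ at $(s,0)$ and at least $k_i$ at $(0,u_i)$;
\item[(b)] for both orders, its trailing term is $x^ay^{\gamma+\sum_{i=0}^r(k_i-a)_+}$;
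\item[(c)] in each monomial, the exponent of $s$ is nonnegative, and so is the sum of the exponents of $s$ and $u_i$;
\item[(d)] its pole along $u_i=0$ has order at most $(c_i(a)-\gamma)_+$;
\item[(e)] if $\gamma\ge0$, it is polynomial in $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
All $\sigma_0$ factors of the last product vanish at $(s,0)$, and $\gamma+(k_0-a)_++\sigma_0\ge k_0$. The first $\sigma_i$ of them vanish at $(0,u_i)$. We have $\sigma_i\ge\min\{k_i,a\}-a+\sigma_0$, with both sides compared separately for $\sigma_0>0$ and $\sigma_0=0$. Hence $a-\sigma_0+(k_i-a)_++\sigma_i\ge k_i$, proving (a). Parts (b)--(d) can be read off from the factors. For (e), note that $\gamma\ge0$ implies $\sigma_0\le a$.
\end{proof}

The next lemma converts (P4) into a bound on poles.

\begin{lemma}\label{lem:LP}
Let $(K_W)$ be a finite family of intervals in $\{1,\dots,n\}$, and let $\delta_1,\dots,\delta_n\in\Z$. There are integers $\lambda_W\ge0$ such that
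\[
\sum_j\Bigl(\delta_j-\sum_{W:\,j\in K_W}\lambda_W\Bigr)_++\sum_W\sum_{\omega=0}^{n-1}(\lambda_W-\omega)_+\ \le\ \max_I\Bigl(\sum_{j\in I}\delta_j-\sum_W\binom{|I\cap K_W|}2\Bigr).
\]
\end{lemma}

\begin{proof}
Consider the linear program
\[
\text{maximize }\sum_j\delta_j\xi_j-\sum_W\sum_{\omega=0}^{n-1}\omega\,\zeta_{W,\omega},\qquad
\sum_{j\in K_W}\xi_j\le\sum_{\omega=0}^{n-1}\zeta_{W,\omega},\qquad 0\le\xi_j,\zeta_{W,\omega}\le1.
\]
Its matrix is an interval matrix with signed unit rows and columns appended, so it is totally unimodular. For such a matrix and integral data, the program and its dual have integral optimal solutions \cite[Chapter 19]{S}.

At an integral solution, $\xi$ is the indicator function of a set $I$, and at least $|I\cap K_W|$ of the $\zeta_{W,\omega}$ equal $1$. The optimal value is thus at most the right side of the lemma. The dual program minimizes the left side over $\lambda_W\ge0$.
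\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cand}]
If $m=0$, multiply $s^\alpha\prod u_i^{\beta_i}$ by the sum of the products $\prod_j\vartheta_{a_j,\gamma_j}(z_j)$ over the distinct rearrangements of the pairs $(a_j,\gamma_j)$. This is a candidate by Lemma \ref{lem:theta}, (P2) and (P3). It satisfies all the support inequalities, since (P4) gives $\beta_i\ge\sum_j(c_i(a_j)-\gamma_j)_+$.

Assume $m\ge1$. For $0\le\rho<m$ and $c\in\Z$, put $c^{(\rho)}=\lfloor(c+\rho)/m\rfloor$. These maps are nondecreasing and $\sum_\rho c^{(\rho)}=c$. Consequently
\begin{equation}\label{eq:round}
\sum_\rho(k^{(\rho)}-a^{(\rho)})_+=(k-a)_+,\qquad\sum_\rho\min\{k^{(\rho)},a^{(\rho)}\}=\min\{k,a\}.
\end{equation}

A \emph{window} is a set $W$ of $m$ consecutive integers containing some $a_j$. It is a fiber of $c\mapsto c^{(\rho)}$ for exactly one $\rho=\rho(W)$. Each $a_j$ lies in one window for each $\rho$, and for $l<j$ exactly $e_{lj}$ windows contain both $a_l$ and $a_j$. The set $K_W=\{j:a_j\in W\}$ is an interval. For $j\in K_W$, let $\pi_W(j)$ be the number of elements of $K_W$ smaller than $j$.

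Choose arbitrary integers $\kappa_W$, and put $\eta_j=\gamma_j-\sum_{W\ni a_j}\kappa_W$. For $j\in K_W$ define
\[
\gamma_{j,W}=\pi_W(j)+\kappa_W+[a_j=\max W]\,(\eta_j)_+-[a_j=\min W]\,(-\eta_j)_+,
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. By (P3), the last two terms together are nondecreasing in $j\in K_W$. So $\gamma_{j,W}$ is strictly increasing in $j$. Moreover,
\begin{equation}\label{eq:sum}
\sum_{W\ni a_j}\gamma_{j,W}=\gamma_j+\sum_{l<j}e_{lj}.
\end{equation}

Write $\gamma_{j,\rho}=\gamma_{j,W}$ for the window $W\ni a_j$ with $\rho(W)=\rho$. Let $\vartheta^{(\rho)}$ be the functions $\vartheta$ formed with the multiplicities $k_0^{(\rho)},\dots,k_r^{(\rho)}$. Set
\[
f_\kappa=s^\alpha\prod_iu_i^{\beta_i}\ \prod_{\rho=0}^{m-1}\det\Bigl(\vartheta^{(\rho)}_{a_j^{(\rho)},\,\gamma_{j,\rho}}(z_l)\Bigr)_{l,j=1}^n.
\]
The $\rho$th determinant is homogeneous and lies in $\CA(1,\bk^{(\rho)})$. The pairs $(a_j^{(\rho)},\gamma_{j,\rho})$ increase strictly in lexicographic order, so its trailing term for either order is that of the product of its diagonal entries. By Lemma \ref{lem:theta}(b), \eqref{eq:round} and \eqref{eq:sum}, $f_\kappa$ is a candidate.

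For $\kappa=0$, all $\gamma_{j,W}$ are nonnegative. By Lemma \ref{lem:theta}(c),(e) and (P1), this candidate satisfies every support inequality except possibly nonnegativity of the exponents of the $u_i$.

To treat $u_i$, let $c_W$ be the value of the function $c_i$, formed with the multiplicities $\bk^{(\rho(W))}$, at the integer $a^{(\rho(W))}$ for $a\in W$. By \eqref{eq:round}, $\sum_{W\ni a_j}c_W=c_i(a_j)$. Apply Lemma \ref{lem:LP} to $\delta_j=c_i(a_j)-\gamma_j$, and take $\kappa_W=c_W-\lambda_W$. Then $-\eta_j=\delta_j-\sum_{W\ni a_j}\lambda_W$. By Lemma \ref{lem:theta}(d), the product of the determinants has a pole along $u_i=0$ of order at most
\[
\sum_W\sum_{j\in K_W}(c_W-\gamma_{j,W})_+\ \le\ \sum_j(-\eta_j)_++\sum_W\sum_{j\in K_W}\bigl(\lambda_W-\pi_W(j)\bigr)_+.
\]
This is at most the left side in Lemma \ref{lem:LP}. Since $\sum_W\binom{|I\cap K_W|}2=\sum_{l<j,\ l,j\in I}e_{lj}$, the right side there is at most $\beta_i$ by (P4). Hence $f_\kappa$ is polynomial in $u_i$.
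\end{proof}

\subsection{Frobenius splitting}\label{sec:frob}
Let $\phi:\widetilde R\to\widetilde R$ be the $\F_p$-linear map that takes the $p$th root of each monomial whose exponents are all divisible by $p$, and kills the other monomials. It commutes with $S_n$, and $\phi(g^pf)=g\phi(f)$.

\begin{lemma}\label{lem:frob}
We have $\phi(\CA(pm,p\bk))\subseteq\CA(m,\bk)$.
\end{lemma}

\begin{proof}
Let $f\in\CA(pm,p\bk)$. As $p$ is odd, $S_n$ acts on $\phi(f)$ by $\sgn^m$.

For $i\ge1$, a Laurent polynomial has order at least $k$ along $\fq_{ij}$ exactly when its coefficient of $x_j^a$ is divisible by $(y_j-u_i)^{k-a}$ for all $a<k$. So for $a<k_i$, the coefficient of $x_j^{pa}$ in $f$ is divisible by $(y_j-u_i)^{p(k_i-a)}$. Applying $\phi$ gives $\ord_{\fq_{ij}}\phi(f)\ge k_i$. For $i=0$, expand in $y_j$ and use $x_j-s$ instead.

Let $m\ge1$ and $\fp=\fp_{lj}\widetilde R$. Since $\fp$ has two generators, $\fp^{pm}$ is contained in the ideal generated by the $p$th powers of elements of $\fp^{m-1}$. Thus $\phi(f)\in\fp^{m-1}$. The transposition $(l\ j)$ acts on $\fp^{m-1}/\fp^m$ by $(-1)^{m-1}$, but on $\phi(f)$ by $(-1)^m$. Therefore $\phi(f)\in\fp^m$.
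\end{proof}

\begin{proposition}\label{prop:suff}
Over $\F_p$, some candidate lies in $M$.
\end{proposition}

\begin{proof}
Each support inequality has the form $w\ge c$, with $w$ an integral linear function of the exponents and $c\in\Z$. Let the \emph{defect} $\epsilon_w(f)$ be the maximum of $(c-w)_+$ over the monomials of $f$. Choose a candidate $f$ with the smallest sum of defects, and suppose that $\epsilon_{w_0}(f)>0$ for some $w_0$. By Proposition \ref{prop:cand}, there is a candidate $g$ with $\epsilon_{w_0}(g)=0$. Choose $\omega\ge1$ with $p^\omega$ larger than all defects of $g$, and put
\[
f'=\phi^\omega\bigl(f^{p^\omega-1}g\bigr).
\]
By Lemma \ref{lem:frob}, $f'\in\CA(m,\bk)$. The product $f^{p^\omega-1}g$ is homogeneous, and for both orders its trailing term has exponent $p^\omega v$ and coefficient $1$. So $f'$ is a candidate. For every $w$,
\[
\epsilon_w(f')\le\frac{(p^\omega-1)\epsilon_w(f)+\epsilon_w(g)}{p^\omega}.
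\]
Defects are integers, so $\epsilon_w(f')\le\epsilon_w(f)$ for all $w$, with strict inequality for $w_0$. This contradicts the choice of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Fix $v\in\CP$. We ask for a homogeneous element of $M$ in which the monomial with exponent $v$ has coefficient $1$, and every monomial preceding it in either order has coefficient $0$. This is a finite system of linear equations on the coefficients, defined over $\Z$ independently of the field. By Proposition \ref{prop:suff} it is solvable modulo every odd prime. Comparing ranks modulo a large prime, it has a solution $\theta_v$ over $\mathbb{Q}$.

By Proposition \ref{prop:nec}, the $\theta_v$ realize all trailing exponents of $M$ for order (B). Since $M$ is graded with finite-dimensional pieces, they form a basis. Their trailing exponents for order (A) are distinct, so these exhaust the trailing exponents for order (A) too.
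\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r=1$, $u_1=u$ and $h_1=h$. Then
\[
c_1(a_j)-\gamma_j=k_0+k_1-a_j-b_j+\sum_{l<j}e_{lj},
\]
so (P4) is condition (5), while (P3) is (3) and (4). Consider the automorphism
\[
x_j\mapsto x_j-x'=x_j-\bar x+\tfrac s2,\qquad y_j\mapsto y_j-y''=y_j-\bar y+\tfrac u2
\]
fixing $\bar x,\bar y,s,u$. It takes $\fq_{1j}$ and $\fq_{0j}$ to the ideals of $z_j=P$ and $z_j=Q$. For the first three types, Theorem \ref{thm:sections} shows that it maps $\C[\bar x,\bar y]\otimes M$ onto the space of sections. It preserves the trailing term of every variable, hence of every polynomial. So Theorem \ref{thm:alg} for order (A) gives the result.

For the last assertion, write the space of sections as the image of $\C[x',y']\otimes M$. In the variables $x',y',x'',y'',x_j,y_j$, the images of $s,u,x_j,y_j$ have trailing terms $x'',-y'',x_j,y_j$, and the same argument applies.

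For the last two types we have $k_0=k_1$, and we must pass to the $(-1)^h$-eigenspace of the exchange of $P$ and $Q$. This exchange negates $s$ and $u$ and fixes the other variables. It therefore selects the trailing terms with $\alpha+\beta\equiv h\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pfh}]
Take $k_0=0$ and all $h_i=0$. Then $M$ is the tensor product of $\C[s]$ with the space of sections. For $a\ge0$ we have $c_i(a)\le0$, so (P4) follows from (P1)--(P3). Now apply Theorem \ref{thm:alg}.
\end{proof}

\subsection{Character formulas}
Give the $x$-coordinates of all points degree $q$ and the $y$-coordinates degree $t$. The spaces of sections are bigraded, so counting trailing terms gives the following.

\begin{corollary}\label{cor:series}
For the five types in Theorem \ref{thm:main}, the Hilbert series of $H^0(X^{\bn},\CO(\bm))$ is
\[
\frac1{(1-q)(1-t)}\sum q^{\alpha+a_1+\dots+a_n}\,t^{\beta+b_1+\dots+b_n},
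\]
where the sum is over the integer vectors $(\alpha,\beta,a_j,b_j)$ satisfying \textup{(1)--(5)}.
\end{corollary}

\begin{example}
Take $\CO(1,0,1)$ on $\Hilb^{2,3,4}(\C^2)$, so that $m=2$ and $k_0=k_1=h=1$. The trailing terms of lowest degree are
\[
u\,y_1^2x_2y_2,\quad u\,y_1^2x_2^2,\quad u\,x_1x_2y_2^2,\quad u\,x_1x_2^2y_2,\quad u\,x_1x_2^3,\quad s\,y_1^2x_2^2.
\]
The four other monomials obtained by replacing $u$ with $s$ satisfy (1)--(4) but violate (5). The total weight is $(q+t)(q^3t+q^2t^2+qt^3)$. It is symmetric in $q$ and $t$, as the action of $GL_2$ requires.
\end{example}

\subsection{Newton-Okounkov bodies}
Let $\nu$ be the valuation sending a nonzero section to its trailing exponent. As in \cite{C,CGOT1}, the Newton-Okounkov body of $\CL$ is the closed convex hull of $\bigcup_{d\ge1}\frac1d\,\nu\bigl(H^0(\CL^d)\setminus\{0\}\bigr)$.

\begin{proof}[Proof of Theorem \ref{thm:NO}]
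Let $\Delta$ be the set in the statement. The right sides of (4), (5) and \eqref{eq:pfh} are convex piecewise linear functions, so $\Delta$ is a rational polyhedron. All the inequalities are homogeneous in the exponents and parameters together, and they become weaker when $m$ decreases. By Theorems \ref{thm:main} and \ref{thm:pfh}, the body is contained in $\Delta$.

Adding $j\varepsilon$ to each $a_j$, with $\varepsilon>0$, preserves $\Delta$. Hence the rational points with $a_1<\dots<a_n$ are dense in $\Delta$. Let $v$ be such a point, and let $d$ be twice a common denominator of its coordinates. For $dv$ and $\CO(d\bm)$, condition (3) is empty, the congruence in (1) holds, and a negative $dm$ is replaced by $0$. Thus $dv$ is a trailing exponent, and $v$ belongs to the body.
\end{proof}

\section{Three Extra Points}

Let $D$ be the determinant of the functions $1,x,y,x^2,xy,y^2$ at six points. It is the irreducible equation of the hypersurface of sextuples lying on a conic. It has degree $8$ and is antisymmetric. The next lemma is suggested by the infinitesimal flex of a complete bipartite framework inscribed in a conic \cite{BR}.

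\begin{lemma}\label{lem:conic}
Let $F(P_1,P_2,P_3,z_1,z_2,z_3)$ be a polynomial of degree at most $8$ that vanishes whenever some $z_j$ equals some $P_i$. Then $F$ is a scalar multiple of $D$. In particular, $F=0$ if it is symmetric in $z_1,z_2,z_3$.
\end{lemma}

\begin{proof}
Restrict $F$ to the line
\[
P_i=\Bigl(\lambda_i(1+\tau),\frac{1-\tau}{\lambda_i}\Bigr),\qquad z_j=\Bigl(\mu_j(1-\tau),\frac{1+\tau}{\mu_j}\Bigr).
\]
We have $P_i=z_j$ at $\tau=(\mu_j-\lambda_i)/(\mu_j+\lambda_i)$. For general $\lambda_i,\mu_j$ these nine values are distinct, so $F$ vanishes on the line. Setting $\tau=0$ shows that $F$ vanishes at any six points of the hyperbola $xy=1$. The hypotheses are invariant under affine transformations of the plane, and a general conic is an affine image of this hyperbola. Hence $D$ divides $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $r\le2$ and $d_i\ge0$, the conditions of Theorem \ref{thm:main} are unchanged when all exponents and parameters are multiplied by the same positive integer. This proves the property.

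Let $r\ge3$, and denote the extra points by $P_i=(x_i',y_i')$. Let $\CL$ be the determinant of the tautological bundle of rank $n+3$, divided by that of rank $n$. Its parameters $d_i$ equal $1$ for $P_1,P_2,P_3$, and $0$ for the other blocks. For each three-element set $I\subseteq\{1,\dots,n\}$, write $z_I=(z_j)_{j\in I}$ and put
\[
G_I=D(P_1,P_2,P_3,z_I)\prod_{j\notin I}\prod_{i=1}^3(x_j-x_i'),\qquad f=\sum_IG_I^2.
\]
The polynomial $f$ is symmetric in the $z_j$. It vanishes to order at least $2$ on $z_j=P_i$ and on $P_i=P_{i'}$ for distinct $i,i'\le3$. By Theorem \ref{thm:sections}, it is a section of $\CL^2$ on $X^{(n,n+1,n+2,n+3)}$, and hence by pullback on $X^{\bn}$.

The trailing coefficients of the $G_I^2$ are positive, so they do not cancel. Thus $\nu(f)=2v$, where $v=\nu(G_I)$ for some $I$. Since $x_j-x_i'$ has trailing term $x_j$, the monomial with exponent $v$ has degree $8$ in the coordinates of $P_1,P_2,P_3,z_I$.

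On the other hand, Proposition \ref{prop:model} shows that a section of $\CL$ is a polynomial that is symmetric in the $z_j$ and vanishes on $z_j=P_i$ for $i\le3$. Expand it in the coordinates of the points other than $P_1,P_2,P_3,z_I$. By Lemma \ref{lem:conic}, the degree $8$ part of every coefficient is zero. So no section of $\CL$ contains the monomial with exponent $v$.
\end{proof}

\end{document}
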